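\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{A short multiplier proof of energy decay for Maxwell's equations\\ with Ohm's law on partially cubic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract .-} We give an elementary proof of Phung's theorem on the polynomial decay of the electromagnetic energy in a partially cubic domain. The proof shows that the energy is integrable in time, and so gives the explicit rate $1/t$.

\section{Introduction}

A conducting medium absorbs electromagnetic energy. We study how fast it does so when some rays never meet the conductor.

\bigskip

Throughout, $\Omega\subset\mathbb{R}^{3}$ is a bounded, simply connected domain whose boundary is smooth and connected, with outer unit normal $\nu$. Given constants $\varepsilon_{o},\mu_{o}>0$ and a conductivity $0\leq\sigma\in L^{\infty}(\Omega)$, the real fields $E$ and $H$ solve
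\begin{equation}
\left\{
\begin{array}{rl}
\varepsilon_{o}\partial_{t}E-\curl H+\sigma E=0 & \quad\text{in }\Omega\times[0,+\infty)\\
\mu_{o}\partial_{t}H+\curl E=0,\quad\dv H=0 & \quad\text{in }\Omega\times[0,+\infty)\\
E\times\nu=0,\quad H\cdot\nu=0 & \quad\text{on }\partial\Omega\times[0,+\infty)\\
(E,H)(\cdot,0)=(E_{o},H_{o}) & \quad\text{in }\Omega.
\end{array}
\right. \tag{1.1}\label{sys}
\end{equation}
Under the geometric control condition of \cite{BLR}, the energy decays exponentially on a natural invariant subspace (see \cite{P1}). This condition fails in a partially cubic domain, where rays are trapped between two parallel plates. For such domains Phung \cite{P3}, extending his scalar result \cite{P2}, proved that the energy of strong solutions is $O(t^{-\gamma})$ for an unspecified $\gamma>0$. He combines the exponential decay theorem of \cite{P1} with an interpolation inequality, which he obtains from sums of reflected Gaussian beams. Explicit rates have been found in neighbouring situations through resolvent estimates. Burq and Hitrik \cite{BH} obtained $1/t$, up to logarithms, for the energy of scalar waves in partially rectangular plane domains. Nicaise and Schnaubelt \cite{NS} obtained $1/t$ for (\ref{sys}) in a cube damped on a strip, using the eigenfunctions of the cube and the Borichev--Tomilov theorem.

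\bigskip

Here we prove the theorem of \cite{P3}, under the same hypotheses and with $\gamma=1$. Instead of looking for an observation inequality, we bound the integral of the energy over $[0,+\infty)$. In such a bound all terms at the ends of the time interval are harmless, and a few integrations by parts are enough. We use no Gaussian beams, propagation of singularities, unique continuation or resolvent estimates. We quote only the well-posedness of (\ref{sys}), the classical div--curl theory, and the Sobolev extension theorem.

\bigskip

Several ingredients are borrowed. The multiplier $2x_{1}\partial_{1}u+u$ is of Rellich--Morawetz type. Burq, Hassell and Wunsch \cite[Section 3]{BHW} used it, followed by a Poincar\'{e} inequality, for quasimodes of the stadium, and Proposition 4.1 below is a localized, time-dependent form of their computation (see also \cite{CD} for waveguides). From \cite{P1,P3} we take the passage to a divergence-free vector wave equation, and from \cite{P3} the remark that its components satisfy Dirichlet or Neumann conditions on the plates. Proposition 2.2 is a variant of an estimate of \cite{P1}, recalled in \cite[Remark 2.3]{P3}; related inequalities appear in \cite{NS,W}. All of these are proved below in the form we need.

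\bigskip

Section 2 collects the facts about (\ref{sys}) that do not depend on the plates. We state the theorem in Section 3. In Section 4 we deduce it from a scalar estimate, which is proved in Section 5.

\section{The Maxwell system with Ohm's law}

Replace $(E,H)$ by $(\sqrt{\varepsilon_{o}}E,\sqrt{\mu_{o}}H)(x,\sqrt{\varepsilon_{o}\mu_{o}}\,t)$ and $\sigma$ by $\sqrt{\mu_{o}/\varepsilon_{o}}\,\sigma$. This changes only the constants in our statements, so we take $\varepsilon_{o}=\mu_{o}=1$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^{2}(\Omega)$ or $L^{2}(\Omega)^{3}$, and add a subscript when the integral is over another set. The letter $C$ denotes constants independent of the solution and of time.

\subsection{Well-posedness and energy}

Set
\begin{align*}
\mathcal{V}&=\left\{(F,G)\in L^{2}(\Omega)^{6};\ \dv G=0,\ G\cdot\nu_{|\partial\Omega}=0\right\},\\
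\mathcal{W}&=\left\{(F,G)\in\mathcal{V};\ \curl F,\ \curl G\in L^{2}(\Omega)^{3},\ F\times\nu_{|\partial\Omega}=0\right\}.
\end{align*}
The operator $\mathcal{M}(F,G)=(\sigma F-\curl G,\curl F)$ with domain $\mathcal{W}$ is the sum of a skew-adjoint operator and a bounded nonnegative one. Hence $-\mathcal{M}$ generates a contraction semigroup on $\mathcal{V}$, which solves (\ref{sys}). We give $\mathcal{W}$ the graph norm. The space $D(\mathcal{M}^{2})$ is dense in $\mathcal{W}$, and data in $D(\mathcal{M}^{2})$ give solutions in $C^{2}([0,+\infty),\mathcal{V})\cap C^{1}([0,+\infty),\mathcal{W})$.

For data in $\mathcal{W}$, put
\[
\mathcal{E}(t)=\tfrac12\left(\|E\|^{2}+\|H\|^{2}\right),\qquad
\mathcal{E}_{1}(t)=\tfrac12\left(\|\partial_{t}E\|^{2}+\|\partial_{t}H\|^{2}\right),\qquad
K=\mathcal{E}(0)+\mathcal{E}_{1}(0).
\]
Thus $2K$ is the square of the graph norm of the data. The energy identity, applied to the solution and to its time derivative, shows that $\mathcal{E}$ is non-increasing and that
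\begin{equation}
\mathcal{E}(T)+\mathcal{E}_{1}(T)+\int_{0}^{T}\!\!\int_{\Omega}\sigma\left(|E|^{2}+|\partial_{t}E|^{2}\right)dxdt=K\qquad\forall T\geq0. \tag{2.1.1}\label{energy}
\end{equation}

\subsection{Orthogonal decomposition}

Under our assumptions on $\Omega$ the following facts are classical (see \cite[Sections 2 and 3]{ABDG}).

\begin{itemize}
\item[(a)] Let $k\in\{0,1\}$. Suppose that $F\in L^{2}(\Omega)^{3}$, $\dv F=0$, $\curl F\in H^{k}(\Omega)^{3}$, and that either $F\times\nu=0$ on $\partial\Omega$ or $F\cdot\nu=0$ on $\partial\Omega$. Then $F\in H^{k+1}(\Omega)^{3}$ and $\|F\|_{H^{k+1}}\leq C\|\curl F\|_{H^{k}}$.

\item[(b)] Every $G\in L^{2}(\Omega)^{3}$ with $\dv G=0$ and $G\cdot\nu=0$ is the curl of a field $F\in H^{1}(\Omega)^{3}$ with $\dv F=0$ and $F\times\nu=0$.
\end{itemize}

Let $P$ be the orthogonal projection of $L^{2}(\Omega)^{3}$ onto the divergence-free fields, that is, onto the orthogonal complement of $\nabla H_{0}^{1}(\Omega)$. For data in $\mathcal{W}$ we write
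\[
E=U+\nabla p,\qquad U=PE,\qquad p\in H_{0}^{1}(\Omega).
\]
Since $\nabla p$ has zero curl and zero tangential trace,
\begin{equation}
\dv U=0,\qquad U\times\nu=0,\qquad\curl U=-\partial_{t}H. \tag{2.2.1}\label{U}
\end{equation}
Applying $P$ to the first equation of (\ref{sys}) gives
\begin{equation}
\partial_{t}U=\curl H-P(\sigma E)=\partial_{t}E+(I-P)(\sigma E). \tag{2.2.2}\label{Ut}
\end{equation}
Let $A_{o}$ be the potential of $H_{o}$ given by (b), and set $A(t)=A_{o}-\int_{0}^{t}U\,ds$. By (\ref{U}) and (a),
\begin{equation}
\partial_{t}A=-U,\qquad\curl A=H,\qquad\dv A=0,\qquad A\times\nu=0,\qquad\|A\|\leq C\|H\|. \tag{2.2.3}\label{A}
\end{equation}

\bigskip

\textbf{Proposition 2.1 .-} \textit{For data in $D(\mathcal{M}^{2})$, we have $U\in C^{j}([0,+\infty),H^{2-j}(\Omega)^{3})$ for $j=0,1,2$, and}
\begin{equation}
\partial_{t}^{2}U-\Delta U=-P(\sigma\partial_{t}E). \tag{2.2.4}\label{wave}
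\end{equation}

Proof .- The case $j=2$ holds because $P$ is bounded. The field $\curl U=\curl E$ is $C^{1}$ with values in $L^{2}$, so (a) gives the case $j=1$. By (a) applied to $\partial_{t}H$, the field $\curl U=-\partial_{t}H$ is continuous with values in $H^{1}$, and then (a) with $k=1$ gives the case $j=0$. Finally, differentiate the first equality of (\ref{Ut}) in time and use $\curl\partial_{t}H=-\curl\curl U=\Delta U$. \hfill$\square$

\subsection{An invariant subspace}

Let $\omega\subset\Omega$ be open, and let $\omega_{-}=\Omega\setminus\overline{\omega}$. Assume that both sets have Lipschitz boundaries and that $\sigma=0$ in $\omega_{-}$. Electrostatic fields supported in $\omega_{-}$ do not decay. As in \cite{P3}, we exclude them by taking data in
\[
\mathcal{S}_{\sigma}=\left\{(F,G)\in L^{2}(\Omega)^{6};\ F_{|\omega_{-}}\in\curl H^{1}(\omega_{-})^{3}\right\}.
\]
A solution with data in $\mathcal{W}\cap\mathcal{S}_{\sigma}$ stays in $\mathcal{S}_{\sigma}$. Indeed, $E(t)=E_{o}+\curl\int_{0}^{t}H\,ds$ in $\omega_{-}$, and $H$ is continuous with values in $H^{1}(\Omega)^{3}$ by (a).

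\bigskip

\textbf{Proposition 2.2 .-} \textit{For data in $\mathcal{W}\cap\mathcal{S}_{\sigma}$ we have, at every time,}
\begin{equation}
\|E\|\leq C\left(\|U\|+\|E\|_{\omega}\right). \tag{2.3.1}\label{static}
\end{equation}

Proof .- We use the fact that a bounded Lipschitz open set $O$ has a bounded extension operator $H^{1}(O)\rightarrow H^{1}(\mathbb{R}^{3})$ (see \cite[Chapter VI]{S}).

Fix an open ball $B\supset\overline{\Omega}$ and extend $p$ by zero to $B$. The set $O=B\setminus\overline{\omega_{-}}$ is Lipschitz, so it has finitely many components. Up to a null set, it is the union of $\omega$ and $B\setminus\Omega$. Subtract from $p_{|O}$ its mean on each component, and extend the result to a function $q\in H^{1}(B)$. By the Poincar\'{e}--Wirtinger inequality,
\[
\nabla q=\nabla p\ \text{ in }O,\qquad\|\nabla q\|_{B}\leq C\|\nabla p\|_{O}=C\|\nabla p\|_{\omega}.
\]
In $\omega_{-}$ we have $E=\curl\Psi$, and after extension and cut-off we may take $\Psi\in H_{0}^{1}(B)^{3}$. Since $\nabla(p-q)$ vanishes almost everywhere outside $\omega_{-}$,
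\[
(E,\nabla(p-q))=(\curl\Psi,\nabla(p-q))_{B}=0.
\]
Therefore
\[
\|E\|^{2}=(E,U)+(E,\nabla q)\leq C\|E\|\left(\|U\|+\|\nabla p\|_{\omega}\right).
\]
As $\|\nabla p\|_{\omega}\leq\|E\|_{\omega}+\|U\|$, this gives (\ref{static}). \hfill$\square$

\section{Geometric setting and main result}

The geometry is that of \cite{P3}. Let $m_{1},m_{2},\rho>0$ and $D=(-m_{1},m_{1})\times(-m_{2},m_{2})$. The domain $\Omega$ of Section 1 is partially cubic if $\partial\Omega=\Gamma_{1}\cup\Gamma_{2}\cup\Upsilon$, where
\[
\Gamma_{1}=\overline{D}\times\{\rho\},\qquad\Gamma_{2}=\overline{D}\times\{-\rho\},
\]
and $\Upsilon\subset(\mathbb{R}^{2}\setminus D)\times\mathbb{R}$ is a compact surface with boundary $\partial\Gamma_{1}\cup\partial\Gamma_{2}$. We write $\Gamma=\Gamma_{1}\cup\Gamma_{2}$.

Fix an open neighbourhood $\Theta$ of $\Upsilon$ in $\mathbb{R}^{3}$, as small as we like, such that $\omega=\Theta\cap\Omega$ and $\Omega\setminus\overline{\omega}$ have Lipschitz boundaries.

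\bigskip

\textbf{Theorem 3.1 .-} \textit{Suppose that $\sigma\in L^{\infty}(\Omega)$ is bounded below by a positive constant in $\omega$ and vanishes in $\Omega\setminus\overline{\omega}$. Then there is $c>0$ such that every solution of (\ref{sys}) with data in $\mathcal{W}\cap\mathcal{S}_{\sigma}$ satisfies}
\begin{equation}
\int_{0}^{+\infty}\mathcal{E}(t)\,dt\leq c\left(\mathcal{E}(0)+\mathcal{E}_{1}(0)\right) \tag{3.1}\label{int}
\end{equation}
\textit{and}
\begin{equation}
\mathcal{E}(t)\leq\frac{c}{t}\left(\mathcal{E}(0)+\mathcal{E}_{1}(0)\right)\qquad\forall t>0. \tag{3.2}\label{decay}
\end{equation}

\bigskip

\textbf{Remark 3.2 .-} Inequality (\ref{decay}) is \cite[Theorem 3.1]{P3} with $\gamma=1$. Since $t\mathcal{E}(t)\leq2\int_{t/2}^{t}\mathcal{E}\,ds$, (\ref{int}) also gives $\mathcal{E}(t)=o(1/t)$ for each such solution. We do not claim that the exponent is optimal.

\section{Proof of the main result}

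The plates enter through the following estimate for scalar waves.

\bigskip

\textbf{Proposition 4.1 .-} \textit{There is $C>0$ with the following property. Let $T>0$, and let $u\in C^{j}([0,T],H^{2-j}(\Omega))$, $j=0,1,2$, be real. Suppose that either $u=0$ on $\Gamma\times[0,T]$ or $\partial_{\nu}u=0$ on $\Gamma\times[0,T]$. Then, with $f=\partial_{t}^{2}u-\Delta u$,}
\begin{equation}
\int_{0}^{T}\|u\|^{2}dt\leq C\left[\sup_{[0,T]}\left(\|u\|_{H^{1}}^{2}+\|\partial_{t}u\|^{2}\right)+\int_{0}^{T}\left(\|f\|^{2}+\|\partial_{t}u\|_{\omega}^{2}+\|u\|_{\omega}^{2}\right)dt\right]. \tag{4.1}\label{scalar}
\end{equation}

\bigskip

Its proof is in Section 5. We first deduce Theorem 3.1 from it.

\bigskip

Take data in $D(\mathcal{M}^{2})$, not necessarily in $\mathcal{S}_{\sigma}$, and let $T>0$. By (a) and (\ref{U}) we have $\|U\|_{H^{1}}\leq C\|\partial_{t}H\|$. Also $\|\partial_{t}U\|\leq\|\partial_{t}E\|$ and $\|A\|\leq C\|H\|$. So (\ref{energy}) gives
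\begin{equation}
\sup_{[0,T]}\left(\|U\|_{H^{1}}^{2}+\|\partial_{t}U\|^{2}+\|A\|^{2}\right)\leq CK. \tag{4.2}\label{sup}
\end{equation}
By (\ref{Ut}), $\|\partial_{t}U\|_{\omega}\leq\|\partial_{t}E\|_{\omega}+\|\sigma E\|$. As $\sigma$ is bounded, and bounded below in $\omega$, (\ref{energy}) also gives
\begin{equation}
\int_{0}^{T}\left(\|\sigma E\|^{2}+\|\sigma\partial_{t}E\|^{2}+\|\partial_{t}U\|_{\omega}^{2}\right)dt\leq CK. \tag{4.3}\label{diss}
\end{equation}

On $\Gamma$ the condition $U\times\nu=0$ means $U_{1}=U_{2}=0$. The derivatives $\partial_{1}$ and $\partial_{2}$ are tangential there, so $\partial_{3}U_{3}=-\partial_{1}U_{1}-\partial_{2}U_{2}=0$ on $\Gamma$. Thus Proposition 4.1 applies to each component of $U$. With (\ref{wave}), (\ref{sup}) and (\ref{diss}), it yields
\begin{equation}
\int_{0}^{T}\|U\|^{2}dt\leq CK+C\int_{0}^{T}\|U\|_{\omega}^{2}dt. \tag{4.4}\label{one}
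\end{equation}

To handle the last term and the magnetic field, we pair $U$ with $A$, first over $\omega$ and then over $\Omega$. By (\ref{A}), $PA=A$ and $(\curl H,A)=\|H\|^{2}$. Hence, using (\ref{Ut}),
\[
\|U\|_{\omega}^{2}=(\partial_{t}U,A)_{\omega}-\frac{d}{dt}(U,A)_{\omega},\qquad
\|H\|^{2}=\|U\|^{2}+(\sigma E,A)+\frac{d}{dt}(U,A).
\]
Put $J=\int_{0}^{T}(\|U\|^{2}+\|H\|^{2})\,dt$, so that $\int_{0}^{T}\|A\|^{2}dt\leq CJ$. Integrate both identities over $[0,T]$. By (\ref{sup}), (\ref{diss}) and the Cauchy--Schwarz inequality,
\begin{equation}
\int_{0}^{T}\|U\|_{\omega}^{2}dt\leq C\left(K+\sqrt{KJ}\right),\qquad
\int_{0}^{T}\|H\|^{2}dt\leq\int_{0}^{T}\|U\|^{2}dt+C\left(K+\sqrt{KJ}\right). \tag{4.5}\label{two}
\end{equation}
Together, (\ref{one}) and (\ref{two}) give $J\leq C(K+\sqrt{KJ})$, and therefore
\begin{equation}
\int_{0}^{T}\left(\|U\|^{2}+\|H\|^{2}\right)dt\leq CK, \tag{4.6}\label{J}
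\end{equation}
with $C$ independent of $T$. For fixed $T$, both sides are continuous functions of the data in $\mathcal{W}$. By density, (\ref{J}) holds for all data in $\mathcal{W}$.

\bigskip

Now let the data be in $\mathcal{W}\cap\mathcal{S}_{\sigma}$. By (\ref{static}), (\ref{J}) and (\ref{energy}),
\[
\int_{0}^{T}\mathcal{E}\,dt\leq C\int_{0}^{T}\left(\|U\|^{2}+\|H\|^{2}+\|E\|_{\omega}^{2}\right)dt\leq CK\qquad\forall T>0.
\]
This proves (\ref{int}). Since $\mathcal{E}$ is non-increasing, $t\mathcal{E}(t)\leq\int_{0}^{t}\mathcal{E}\,ds$, and (\ref{decay}) follows. \hfill$\square$

\section{Proof of Proposition 4.1}

Let $R$ denote the bracket in (\ref{scalar}). Choose $\chi\in C^{\infty}(\mathbb{R}^{3})$ with $0\leq\chi\leq1$, $\chi=0$ near $\Upsilon$, and $1-\chi\in C_{0}^{\infty}(\Theta)$. Then choose a real $\psi\in C_{0}^{\infty}(\Theta\setminus\Upsilon)$ equal to $1$ on the support of $\nabla\chi$. Inside $\Omega$, the functions $1-\chi$, $\nabla\chi$, $\psi$ and $\nabla\psi$ vanish off $\omega$. Our two multipliers are
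\[
\psi^{2}u\qquad\text{and}\qquad v=\chi\left(2x_{1}\partial_{1}u+u\right).
\]

Neither produces a boundary term in Green's formula. Both vanish near $\Upsilon$. On $\Gamma$, either $\partial_{\nu}u=0$, or else $u=\partial_{1}u=0$ and both multipliers vanish. Moreover $\chi\nu_{1}=0$ on all of $\partial\Omega$, so
\begin{equation}
\int_{\Omega}\chi\,\partial_{1}(x_{1}w^{2})\,dx=-\int_{\Omega}x_{1}(\partial_{1}\chi)\,w^{2}dx\qquad\forall w\in H^{1}(\Omega). \tag{5.1}\label{ibp}
\end{equation}

\bigskip

We begin with a Poincar\'{e} inequality. Set $N(t)=\|\sqrt{\chi}\,\partial_{1}u\|$. Taking $w=u$ in (\ref{ibp}), we find
\[
\|u\|^{2}=\int_{\Omega}\left(1-\chi-x_{1}\partial_{1}\chi\right)u^{2}dx-2\int_{\Omega}\chi x_{1}u\,\partial_{1}u\,dx\leq C\|u\|\left(\|u\|_{\omega}+N\right).
\]
Since $\|v\|\leq CN+\|u\|$, it follows that
\begin{equation}
\|u\|+\|v\|\leq C\left(N+\|u\|_{\omega}\right). \tag{5.2}\label{poinc}
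\end{equation}
It is therefore enough to prove that $\int_{0}^{T}N^{2}dt\leq CR$.

\bigskip

Multiplying $\partial_{t}^{2}u-\Delta u=f$ by $\psi^{2}u$ gives the usual Caccioppoli identity
\[
\|\psi\nabla u\|^{2}=(f,\psi^{2}u)+\|\psi\partial_{t}u\|^{2}-2(\psi\nabla u,u\nabla\psi)-\frac{d}{dt}(\partial_{t}u,\psi^{2}u).
\]
The third term on the right is at most $\frac12\|\psi\nabla u\|^{2}+C\|u\|_{\omega}^{2}$. Integrating in time, we get
\begin{equation}
\int_{0}^{T}\|\psi\nabla u\|^{2}dt\leq CR. \tag{5.3}\label{cacc}
\end{equation}

\bigskip

Next we multiply the equation by $v$. We have
\begin{align*}
(\partial_{t}^{2}u,v)&=\frac{d}{dt}(\partial_{t}u,v)-\int_{\Omega}\chi\,\partial_{1}\left(x_{1}|\partial_{t}u|^{2}\right)dx,\\
(-\Delta u,v)=(\nabla u,\nabla v)&=2N^{2}+\int_{\Omega}\chi\,\partial_{1}\left(x_{1}|\nabla u|^{2}\right)dx+\int_{\Omega}(\nabla\chi\cdot\nabla u)(2x_{1}\partial_{1}u+u)\,dx.
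\end{align*}
Add these two lines, and apply (\ref{ibp}) to $\partial_{t}u$ and to each $\partial_{i}u$. The result is
\begin{equation}
2N^{2}=(f,v)-\frac{d}{dt}(\partial_{t}u,v)+\int_{\Omega}\Big[x_{1}(\partial_{1}\chi)\left(|\nabla u|^{2}-|\partial_{t}u|^{2}\right)-(\nabla\chi\cdot\nabla u)(2x_{1}\partial_{1}u+u)\Big]dx. \tag{5.4}\label{mor}
\end{equation}
By (\ref{poinc}), $|(f,v)|\leq N^{2}+C(\|f\|^{2}+\|u\|_{\omega}^{2})$. The last integrand in (\ref{mor}) vanishes off the support of $\nabla\chi$, on which $\psi=1$. Hence
\[
N^{2}\leq-\frac{d}{dt}(\partial_{t}u,v)+C\left(\|f\|^{2}+\|\psi\nabla u\|^{2}+\|\partial_{t}u\|_{\omega}^{2}+\|u\|_{\omega}^{2}\right).
\]
We integrate over $[0,T]$, using (\ref{cacc}) and the bound $|(\partial_{t}u,v)|\leq C\|\partial_{t}u\|\|u\|_{H^{1}}\leq CR$ at $t=0$ and $t=T$. This gives $\int_{0}^{T}N^{2}dt\leq CR$, and (\ref{scalar}) follows from (\ref{poinc}). \hfill$\square$

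\end{document}
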